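\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Memoir on the Three Types of Articulated Octahedra:\\ a Short Proof of Bricard's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{(Introduction)}

Can a polyhedron change its shape while every facet keeps its own? Cauchy \cite{Cauchy} had shown that a convex one cannot. Bricard \cite{Br}, answering a question of Stephanos, settled the matter for octahedra. Those which deform have an axis of symmetry (type I), or a plane of symmetry through two opposite vertices (type II), or belong to a third family which can be laid flat in two ways (type III).

Bricard's proof sorts the tetrahedral angles into three kinds and examines their combinations. Bennett \cite{Be} and Lebesgue \cite{Le} returned to the subject. Later treatments use the group law of a cubic (Connelly \cite{Co,AC}), confocal quadrics (Stachel \cite{St87}), elliptic functions (Gaifullin \cite{Ga}), moduli of stable curves (Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}), or a case analysis of Cayley--Menger polynomials (Mikhalev \cite{Mi}).

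My purpose is to prove the theorem, in both directions, with none of these tools and without classifying the tetrahedral angles. I ask only whether the squared diagonals are rational functions of one another. If they are not, cylindrical coordinates about one diagonal display the symmetry directly. If they are, the motion is produced by three mirrors through a moving point. The full statement is collected in Section 8.

Several ingredients are borrowed. The projection along a diagonal and the polynomials $H$ and $Q$ of Section 3 are Connelly's. The comparison of two quadratics with a common root, the half-angle tangents, and the construction of the three types are Bricard's. The proportionality of those tangents in type III is the starting point of \cite[Section 5]{Ga}. The point $O$ below, with its trilinear coordinates and the symmetry condition at each vertex, appears in Stachel's recent study of that type \cite{St26}. What I believe to be new is the lemma of Section 3, its use in Section 4, and the short route through Sections 6 and 7. For \cite{Be,Le,Co,St87} I rely on the accounts in \cite{AC,GGLS,St26}.

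\section{(Deformations, trivial and non-trivial)}

An {\em octahedron} consists of six points $A,A',B,B',C,C'$ of Euclidean space. The segments $AA'$, $BB'$, $CC'$ are its {\em diagonals}, and the other twelve segments are its {\em edges}. Its eight {\em facets} take one vertex from each diagonal. They may cross, but none may have collinear vertices. The quadrilateral that remains when the ends of a diagonal are removed is an {\em equator}.

A {\em deformation} is a family of octahedra, analytic in a parameter ranging over an open interval, in which the edges keep their lengths and some diagonal does not. Analyticity costs nothing. An octahedron which can change shape continuously is, once the facet $ABC$ is fixed, a non-isolated point of a real algebraic set. By the curve selection lemma \cite[Lemma 3.1]{Milnor}, such a set contains a non-constant analytic arc through that point.

Suppose that $AA'$ keeps a constant non-zero length while $BB'$ varies. If $A,A',C$ were not collinear, then $B$ and $B'$, being at fixed distances from these three points, could not move relative to them. The same holds with $C'$ in place of $C$. Hence:

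\medskip
{\em If one diagonal has constant length, then either two opposite vertices remain coincident or an equator remains on a line.}
\medskip

These are the doubled pyramid and the two tetrahedra turning about a common hinge. I call such deformations {\em trivial} and, like Bricard, leave them aside. An octahedron is {\em proper} if its opposite vertices are distinct and no equator lies on a line. Every deformation through a proper octahedron is thus non-trivial.

From now on the three functions
\[ x=\tfrac14|AA'|^2,\qquad y=\tfrac14|BB'|^2,\qquad z=\tfrac14|CC'|^2 \]
are non-constant. They belong to the field of quotients of analytic functions of the parameter, and $\R(x)$ denotes the subfield of rational functions of $x$. Since $x$ takes infinitely many values, rational functions of $x$ which agree during the deformation are identical.

\section{(The dihedral along a diagonal)}

Take cylindrical coordinates $(r,\theta,h)$ about the line $AA'$, with $A$ and $A'$ at the heights $\sqrt x$ and $-\sqrt x$. Let $X,Y$ be vertices of the equator $BCB'C'$, either equal or adjacent. The difference and the sum of $|XA'|^2$ and $|XA|^2$, together with the length $|XY|$, give
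\[ h_X=\frac{k_X}{\sqrt x},\qquad X\cdot Y=m_{XY}-x , \]
with the constants
\[ k_X=\frac{|XA'|^2-|XA|^2}{4},\quad m_{XX}=\frac{|XA'|^2+|XA|^2}{2},\quad m_{XY}=\frac{m_{XX}+m_{YY}-|XY|^2}{2}. \]
Subtracting $h_Xh_Y$ from $X\cdot Y$, we find
\begin{equation}\label{Q}
-x\,r_Xr_Y\cos(\theta_X-\theta_Y)=Q_{XY}(x),\qquad Q_{XY}(x)=x^2-m_{XY}\,x+k_Xk_Y .
\end{equation}
Write $H_X=Q_{XX}=-x\,r_X^2$. This polynomial has the two distinct roots $\frac14(|XA|\pm|XA'|)^2$. In this section and the next, the parameter is confined to a subinterval on which $x$ and the four radii are positive, so that the differences of azimuths are analytic.

For an edge $XY$, the polynomials $H_X$, $H_Y$, $Q_{XY}$ have no common root other than $0$. Indeed, such a root would be a positive number $s^2$. With $p=k_X/s$ and $q=k_Y/s$ we should have
\[ p^2=m_{XX}-s^2,\qquad q^2=m_{YY}-s^2,\qquad pq=m_{XY}-s^2 , \]
and therefore
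\[ (p-s)^2=|XA|^2,\qquad (q-s)^2=|YA|^2,\qquad (p-q)^2=|XY|^2 . \]
The facet $AXY$ would have the side lengths of three points on a line, which is excluded.

Now consider the rational function
\[ f=\cos^2(\theta_X-\theta_Y)=\frac{Q_{XY}^2}{H_XH_Y}. \]
By what precedes, a non-zero number is a simple root of $H_XH_Y$ exactly when $f$ has odd order there, and a double root exactly when $f$ has a double pole there. Since $H_XH_Y$ is monic of degree four, it is determined by $f$. So, then, is the monic polynomial $Q_{XY}$.

Two edges with the same $f$ consequently have the same product of radii and, by the constant term of $Q$, the same product of heights. By (\ref{Q}) they also have the same cosine. This cosine is not identically zero, so their angles cannot differ by an odd multiple of $\pi$. We have proved the following lemma.

\medskip
{\em Let $XY$ and $UV$ be edges of the equator. If $\theta_X-\theta_Y\equiv\theta_U-\theta_V \pmod\pi$ during the deformation, then this congruence holds modulo $2\pi$, and}
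\begin{equation}\label{L}
r_Xr_Y=r_Ur_V,\qquad k_Xk_Y=k_Uk_V .
\end{equation}

Note also that $r_X=r_Y$ means $H_X=H_Y$, and hence implies $k_X=\pm k_Y$.

\section{(The case of an irrational diagonal)}

Suppose that one of $x,y,z$ is not a rational function of another, say $z\notin\R(x)$. Put $g=r_Cr_{C'}\cos(\theta_C-\theta_{C'})$. Since
\[ 4z=r_C^2+r_{C'}^2+(h_C-h_{C'})^2-2g , \]
we have $g\notin\R(x)$. For $X=B$ or $X=B'$, put
\[ u=\theta_X-\theta_C,\qquad v=\theta_X-\theta_{C'},\qquad g_X=r_Cr_{C'}\cos(u+v). \]
Then $g=r_Cr_{C'}\cos(u-v)$, so that
\[ g+g_X=\frac{2\,(r_Xr_C\cos u)(r_Xr_{C'}\cos v)}{r_X^2},\qquad g\,g_X=r_C^2r_{C'}^2(\cos^2u+\cos^2v-1). \]
Both expressions lie in $\R(x)$, by (\ref{Q}). Thus $g$ is a root of two monic quadratics over $\R(x)$, whose other roots are $g_B$ and $g_{B'}$. As $g\notin\R(x)$, the quadratics coincide. Hence $g_B=g_{B'}$, that is,
\[ \sin(\theta_B-\theta_{B'})\,\sin(\theta_B+\theta_{B'}-\theta_C-\theta_{C'})=0 . \]
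By analyticity, one of the two factors vanishes identically.

\medskip
$1^\circ$ {\em The first factor vanishes.} Apply the lemma to the edges $BC$, $B'C$, and then to $BC'$, $B'C'$. We obtain
\[ \theta_B\equiv\theta_{B'}\pmod{2\pi},\qquad r_B=r_{B'},\qquad k_Bk_C=k_{B'}k_C,\qquad k_Bk_{C'}=k_{B'}k_{C'} . \]
Since $B$ and $B'$ do not remain coincident, $k_{B'}=-k_B\neq0$. Therefore $k_C=k_{C'}=0$. The reflection in the plane $h=0$ fixes $C$ and $C'$, and exchanges $A$ with $A'$ and $B$ with $B'$.

\medskip
$2^\circ$ {\em The second factor vanishes.} Apply the lemma to the edges $BC$, $C'B'$, and then to $BC'$, $CB'$. We obtain $\theta_B+\theta_{B'}\equiv\theta_C+\theta_{C'}\pmod{2\pi}$, and
\[ r_Br_C=r_{B'}r_{C'},\qquad r_Br_{C'}=r_{B'}r_C,\qquad k_Bk_C=k_{B'}k_{C'} . \]
The first two equalities give $r_B=r_{B'}$ and $r_C=r_{C'}$, whence $k_{B'}=\pm k_B$ and $k_{C'}=\pm k_C$. The third allows us to take the same sign $\varepsilon$ in both. The isometry
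\[ (r,\theta,h)\longmapsto(r,\ \theta_B+\theta_{B'}-\theta,\ \varepsilon h) \]
therefore exchanges $B$ with $B'$ and $C$ with $C'$. For $\varepsilon=-1$ it is a half-turn which exchanges $A$ with $A'$. For $\varepsilon=1$ it is the reflection in a plane through $A$ and $A'$.

\medskip
The symmetry extends from our subinterval to the whole deformation. To see this, let $D$ be the span of the exchanged diagonals, and let $E$ be the direction of the affine hull of their midpoints and of the fixed vertices. The half-turn exists exactly when $D\perp E$, $\dim D\le2$, $\dim E\le1$. The reflection exists exactly when $D\perp E$, $\dim D\le1$, $\dim E\le2$. These conditions say that certain scalar products and minors vanish, so they persist by analyticity. Thus:

\medskip
{\em Unless $\R(x)=\R(y)=\R(z)$, either the three pairs of opposite vertices remain symmetric about a line (type I), or two pairs remain symmetric about a plane containing the third pair (type II).}

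\section{(Flexibility of Types I and II: an axis or a plane of symmetry)}

Conversely, take a proper octahedron of type I or II which does not lie in a plane. We shall deform the pyramid formed by $A$ and its four neighbours, and recover $A'$ by symmetry.

We may assume that this pyramid is not planar. In type I, the pyramids at $A$ and $B$ share a facet and contain all six vertices, so one of them will do. In type II, let the mirror contain $C$ and $C'$. A plane through $B$ and $B'$ is then its own image, and if it contained $A$ it would contain $A'$.

Consider the two pairs of tetrahedra $ABB'C$, $ABB'C'$ and $ACC'B$, $ACC'B'$. A member of the first pair and a member of the second always share a facet and together contain the whole pyramid, so they cannot both be flat. One pair therefore consists of two non-degenerate tetrahedra. Varying their common diagonal slightly deforms the pyramid analytically.

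The base $BCB'C'$ keeps its symmetry. In type II, the points $C$ and $C'$ remain equidistant from $B$ and $B'$, and so stay in the plane bisecting $BB'$ at right angles. In type I, the equalities $|BC|=|B'C'|$ and $|BC'|=|B'C|$ show that the midpoint of each of $BB'$, $CC'$ is equidistant from the ends of the other. If these midpoints are initially distinct, the line joining them is the axis. If they initially coincide, then $BB'$ and $CC'$ are not parallel, the octahedron being proper, and their common perpendicular is the axis.

In each case the symmetry varies analytically, starting from the given one. Let $A'$ be the image of $A$. The edges at $A'$ are equal to edges at $A$, and hence have constant lengths.

\medskip
{\em Every proper non-planar octahedron of type I or II admits a non-trivial deformation.}

\section{(The case of three rationally related diagonals)}

There remains the case in which $\R(x)$, $\R(y)$, $\R(z)$ are one field $K$. Fix the facet $ABC$ in a horizontal plane. Let $h$ now denote the height above this plane, and let $d_A,d_B,d_C$ be the signed distances from the vertical planes through $BC$, $CA$, $AB$.

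The vertex $A'$ moves on a circle about $BC$. Let $A_0$ be one of the two points of this circle in the plane $ABC$, let $\phi_A$ be the angle of rotation from $A_0$ to $A'$, and put $t_A=\tan(\phi_A/2)$. With a suitable sense of rotation, $A'$ is the mirror image of $A_0$ in the plane $h=t_Ad_A$. The other choice of $A_0$ replaces $t_A$ by $-1/t_A$. Define $B_0,t_B$ and $C_0,t_C$ in the same way.

Since $x$ is a non-constant affine function of $\cos\phi_A$, we have
\[ K=\R(t_A^2),\quad\mbox{and likewise}\quad K=\R(t_B^2)=\R(t_C^2). \]
Hence $K$ contains the horizontal coordinates of $A'$ and $B'$ and the squares of their heights. Because $|A'B'|$ is constant, $K$ also contains the product of their heights. As $\sin\phi_A=2t_A/(1+t_A^2)$, this says that $t_At_B\in K$.

It follows that $t_B$ is an odd rational function of $t_A$, and that $t_A$ is a rational function of $t_B$. The first function must then have degree one. Being odd, it permutes $0$ and $\infty$, so $t_B$ is a constant multiple of $t_A$ or of $1/t_A$. The same is true of $t_C$. Choosing $B_0$ and $C_0$ suitably, we have
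\begin{equation}\label{T}
\lambda_At_A=\lambda_Bt_B=\lambda_Ct_C
\end{equation}
with non-zero constants $\lambda_A,\lambda_B,\lambda_C$. Call the common value $\tau$. In the homogeneous coordinates $(d_A:d_B:d_C:h)$, the three mirrors all pass through the point $P=(\lambda_A:\lambda_B:\lambda_C:\tau)$. Putting $O=(\lambda_A:\lambda_B:\lambda_C:0)$, we conclude:

\medskip
{\em The vertices $A',B',C'$ are the mirror images of three fixed points $A_0,B_0,C_0$ of the plane $ABC$ in the planes $PBC$, $PCA$, $PAB$. The point $P$ moves on the vertical through a fixed point $O$ of the plane $ABC$, which lies on none of the lines $BC$, $CA$, $AB$.}
\medskip

Points at infinity are allowed here. The vertical through $O$ is the projective line joining $O$ to the point at infinity in the vertical direction.

\section{(Flexibility of Type III: three mirrors through a moving point)}

Take any motion of the kind just described, with $A_0$, $B_0$, $C_0$ off the lines $BC$, $CA$, $AB$ respectively. It preserves the nine edges that meet the facet $ABC$. We must find when it also preserves the other three, for instance $B'C'$.

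The square of $|B'C'|$ is analytic in $P$, and equals $|B_0C_0|^2$ when $P=O$. If it is constant on an arc, it therefore has this value everywhere.

For $P\ne O$, use cylindrical coordinates about the line $AP$, and let $\beta,\gamma,\beta_0,\gamma_0$ be the azimuths of $B,C,B_0,C_0$. The mirrors $PCA$ and $PAB$ contain the axis. They preserve radii and heights along it, and give $B'$ and $C'$ the azimuths $2\gamma-\beta_0$ and $2\beta-\gamma_0$. So $|B'C'|=|B_0C_0|$ exactly when
\[ \cos(2\gamma-2\beta-\beta_0+\gamma_0)=\cos(\beta_0-\gamma_0), \]
that is, when $\sin(\gamma-\beta)\sin(\gamma+\gamma_0-\beta-\beta_0)=0$. The first factor is not zero, since $P$ is outside the plane $ABC$. The condition is thus
\begin{equation}\label{S}
\beta+\beta_0\equiv\gamma+\gamma_0\pmod\pi .
\end{equation}

Take rectangular coordinates $(\xi,\eta)$ in the plane $ABC$, with origin $A$ and with the $\xi$-axis along $AO$. If $e$ is the sine of the inclination of $AP$, the azimuth of the point $(\xi,\eta)$ may be taken as the argument of $e\xi+i\eta$. Introduce the binary forms
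\begin{align*}
p&=(\xi_BS+\eta_BT)(\xi_{B_0}S+\eta_{B_0}T)=p_2S^2+p_1ST+p_0T^2,\\
q&=(\xi_CS+\eta_CT)(\xi_{C_0}S+\eta_{C_0}T)=q_2S^2+q_1ST+q_0T^2.
\end{align*}
Then (\ref{S}) says that $p(e,i)/q(e,i)$ is real, or
\[ p_1(q_2e^2-q_0)=q_1(p_2e^2-p_0). \]
This holds for all $e$ exactly when $p_1q=q_1p$. But $p$ and $q$ are not proportional, since the line $AB$ is neither $AC$ nor $AC_0$. The condition is therefore $p_1=q_1=0$. Finally, the equation $p_1=\xi_B\eta_{B_0}+\eta_B\xi_{B_0}=0$ says that the lines $AB$ and $AB_0$ are symmetric about $AO$, and $q_1=0$ says the same of $AC$ and $AC_0$. Arguing likewise at $B$ and $C$, we arrive at this rule:

\medskip
{\em The motion preserves all twelve edges if and only if}
\begin{equation}\label{R}
\left.\begin{array}{l}
\mbox{\em reflection in $AO$ takes the lines $AB,\ AC$ to $AB_0,\ AC_0$,}\\
\mbox{\em reflection in $BO$ takes the lines $BC,\ BA$ to $BC_0,\ BA_0$,}\\
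\mbox{\em reflection in $CO$ takes the lines $CA,\ CB$ to $CA_0,\ CB_0$.}
\end{array}\right\}
\end{equation}

The octahedra so obtained, for any position of $P$, are those of {\em type III}. As $P$ moves, each of the three mirrors turns about its side of $ABC$, so the deformation is non-trivial. The octahedron is flat when $P=O$, and again when $P$ is the vertical point at infinity.

By (\ref{R}), at each of $A,B,C$ the two pairs of opposite face angles are both equal or both supplementary. The same holds at $A',B',C'$. Indeed, the motion satisfies (\ref{T}), so that $\R(x)=\R(y)=\R(z)$, and the whole argument can be repeated with $A'B'C'$ as the fixed facet.

For an example, take $O=(0,0)$, $A=(1,0)$, $B=(0,2)$, $C=(3,3)$. The rule gives
\[ A_0=(-\tfrac34,\tfrac12),\qquad B_0=(4,6),\qquad C_0=(-\tfrac37,\tfrac{15}7), \]
and no facet is degenerate. The edges $AB$, $AB'$, $A'B$, $A'B'$ have the squared lengths $5$, $45$, $45/16$, $845/16$. These are all different, so the octahedron is of neither type I nor type II.

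\section{(Discussion)}

Sections 4, 6 and 7 exhaust the non-trivial deformations, and Sections 5 and 7 show that each type occurs. Together they give Bricard's theorem.

\medskip
{\em Throughout a non-trivial deformation, an octahedron remains of one of the following types.
\begin{enumerate}
\item[I.] Its three pairs of opposite vertices are symmetric about a line.
\item[II.] Two pairs are symmetric about a plane which contains the third pair.
\item[III.] It is obtained from a flat figure satisfying (\ref{R}) by reflecting $A_0,B_0,C_0$ in the planes $PBC$, $PCA$, $PAB$, where $P$ lies on the perpendicular to the figure at $O$. It then has two flat positions, and at every vertex its opposite face angles are equal or supplementary in pairs.
\end{enumerate}
In particular, every proper octahedron which can change shape continuously is of one of these types. Conversely, every octahedron of type III, and every proper non-planar octahedron of type I or II, admits a non-trivial deformation.}
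\medskip

Bricard writes $D,E,F$ for $A',B',C'$. The two symmetries give his edge relations, numbered (11) and (18) in the translation of \cite{Br}, together with the placement of the facets which must accompany them.

For the third type, he draws concurrent lines $AO$, $BO$, $CO$. He then rotates the angle $BAC$ through twice the angle from its bisector to $AO$, and does the same at $B$ and $C$. This rotation is the reflection in the bisector, which merely exchanges the sides of the angle, followed by the reflection in $AO$. His construction is therefore the rule (\ref{R}). His trigonometric condition (19) is Ceva's criterion for the existence of the point $O$.

\begin{thebibliography}{99}
\bibitem{AC} V. Alexandrov and R. Connelly, Flexible suspensions with a hexagonal equator, {\em Illinois J. Math.} 55 (2011), 127--155.
\bibitem{Be} G. T. Bennett, Deformable octahedra, {\em Proc. London Math. Soc.} (2) 10 (1912), 309--343.
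\bibitem{Br} R. Bricard, M\'emoire sur la th\'eorie de l'octa\`edre articul\'e, {\em J. Math. Pures Appl.} (5) 3 (1897), 113--148. English translation by E. A. Coutsias, arXiv:1203.1286.
\bibitem{Cauchy} A.-L. Cauchy, Sur les polygones et les poly\`edres, second m\'emoire, {\em J. \'Ecole Polytechnique} 9 (1813).
\bibitem{Co} R. Connelly, The rigidity of suspensions, {\em J. Differential Geom.} 13 (1978), 399--408. See also An attack on rigidity I, II, {\em Bull. Amer. Math. Soc.} 81 (1975), 566--569.
\bibitem{Ga} A. A. Gaifullin, Flexible cross-polytopes in spaces of constant curvature, {\em Proc. Steklov Inst. Math.} 286 (2014), 77--113; arXiv:1312.7608.
\bibitem{GGLS} M. Gallet, G. Grasegger, J. Legersk\'y and J. Schicho, Combinatorics of Bricard's octahedra, {\em C. R. Math.} 359 (2021), 7--38.
\bibitem{Le} H. Lebesgue, Octa\`edres articul\'es de Bricard, {\em Enseign. Math.} (2) 13 (1967), 175--185.
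\bibitem{Mi} S. N. Mikhalev, A metric description of flexible octahedra, {\em Sb. Math.} 214 (2023), 952--981.
\bibitem{Milnor} J. Milnor, {\em Singular Points of Complex Hypersurfaces}, Princeton University Press, 1968.
\bibitem{St87} H. Stachel, Zur Einzigkeit der Bricardschen Oktaeder, {\em J. Geom.} 28 (1987), 41--56.
\bibitem{St26} H. Stachel, The simplest flexible cross-polytopes, arXiv:2606.10551 (2026).
\end{thebibliography}

\end{document}
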